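\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
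\allowdisplaybreaks

\title[Local energies for non-gradient systems]{Local energies for waves in non-gradient parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that spectral stability of a wave implies the existence of a local Lyapunov functional, the integral of a function of finitely many derivatives, with no gradient structure assumed. Every hyperbolic front, pulse or spot of a reaction--diffusion system is a critical point of a translation-invariant functional of this kind, and is a local minimizer if it is stable. A viscous Lax shock of any amplitude satisfies the Evans stability condition if and only if it admits a classical energy estimate. Near a band of diffusively stable wave trains, every strictly convex entropy of the Whitham equation extends to an exact pointwise entropy inequality for the full system.
\end{abstract}

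\maketitle

\section{Introduction}\label{intro}

This paper concerns waves in reaction--diffusion systems
\begin{equation}\label{RD}
u_t=G(u):=D\Delta u+s\,\partial_{x_1}u+f(u),\qquad x\in\R^d,
\end{equation}
written in a frame moving with speed $s$, and in viscous conservation laws
\begin{equation}\label{CL}
u_t+F(u)_x=(B(u)u_x)_x,\qquad x\in\R .
\end{equation}
Here $u\in\R^n$, the functions $f,F,B$ are smooth, and the real matrices $D$ and $B(u)$ have positive definite symmetric part. We begin with a stationary solution $\phi$ of \eqref{RD} and the operator $L=G'(\phi)$ on $L^2$, under the following conditions.

\medskip\noindent
{\bf (A1)} The solution $\phi$ is bounded and nonconstant, and $\nabla\phi\in H^\infty(\R^d)$.

\medskip\noindent
{\bf (A2)} The only point of $\sigma(L)$ on the imaginary axis is $0$. It is isolated, and its Riesz projection has range $\cN=\spn\{\partial_1\phi,\dots,\partial_d\phi\}$.

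\medskip
Thus $\phi$ is a front, pulse or spot that is hyperbolic modulo translations. We write $m(L)$ for the total algebraic multiplicity of the spectrum in $\Re\lambda>0$.

If $D=I$, $s=0$ and $f=-\nabla W$, then $\int(\frac12|\nabla u|^2+W(u))\,dx$ decreases along solutions, $-L$ is its second variation, and $m(L)$ is a Morse index. Because this energy is local, its second variation is a self-adjoint \emph{differential} operator. This is the setting in which Howard, Latushkin and Sukhtayev \cite{HLS} express the Morse index through the Maslov index; see also \cite{BCJLMS}. Most models of pattern formation are not gradient systems, and much later work has sought indices that do without an energy \cite{BCCJM,Co,Ho,PWY}. We ask instead whether a local energy exists anyway.

For scalar equations on an interval it does, by the construction of Zelenyak and Matano \cite{Ze,Ma,LF}. For systems, converse Lyapunov theorems give functionals such as $\int_0^\infty\|e^{tL}w\|^2dt$ (see \cite{He,MS}), which are nonlocal. Local functionals are found by hand for particular models, or are searched for numerically as sufficient conditions for stability \cite{VAP}. We show that they exist under the standard spectral conditions for three main classes of waves. We have not found such a result in the literature for any of the three.

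\begin{definition}
A \emph{local functional of order $k$} is an integral $\int Q(x,u,\nabla u,\dots,\nabla^ku)\,dx$ with $Q$ smooth. A \emph{local form of order $k$} is a Hermitian form
\[
E(v,w)=\sum_{|\alpha|,|\beta|\le k}\langle a_{\alpha\beta}\,\partial^\alpha v,\partial^\beta w\rangle_{L^2}
\]
whose matrix coefficients are bounded along with all their derivatives. We put $E(w)=E(w,w)$, and denote by $\Mor(E)$ the largest dimension of a subspace on which $E$ is negative definite. The derivative of $E$ along $w_t=Lw$ is $\dot E(w):=2\Re E(Lw,w)$.
\end{definition}

Set $G_1=G$ and $G_{p+1}(u)=G_p'(u)G(u)$. Then $G_p(u)$ is the differential expression in $x$, of order $2p$, that equals $\partial_t^pu$ on solutions. Let $\|\cdot\|_k$ be the $H^k$ norm, and let $\rho_k(u)=\inf_y\|u-\phi(\cdot+y)\|_k$.

\begin{theorem}\label{thmA}
Assume (A1) and (A2). There are an integer $N$, a real symmetric matrix $(a_{pq})$ and constants $c,C,\delta>0$ such that the translation-invariant local functional
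\begin{equation}\label{energy}
\cE[u]=\sum_{p,q=1}^Na_{pq}\int_{\R^d}G_p(u)\cdot G_q(u)\,dx,
\end{equation}
of order $k=2N$, has the following properties.
\begin{enumerate}
\item[(i)] Solutions of \eqref{RD} in $\phi+H^\infty$ satisfy $\frac{d}{dt}\cE[u]\le-c\,\rho_{k+1}(u)^2$ whenever $\rho_k(u)<\delta$.
\item[(ii)] The wave $\phi$ is a critical point of $\cE$. The second variation has null space $\cN$ and Morse index $m(L)$.
\item[(iii)] If $m(L)=0$, then $c\,\rho_k(u)^2\le\cE[u]\le C\rho_k(u)^2$ whenever $\rho_k(u)<\delta$.
\end{enumerate}
Conversely, assume (A1). If a translation-invariant $C^2$ functional on some space $\phi+H^k$ is critical at $\phi$ and satisfies (i), then (A2) holds.
\end{theorem}

The next two theorems treat waves with no spectral gap. Let $\phi$ be a stationary shock profile of \eqref{CL}; a constant speed can be absorbed into $F$. Writing $u=\phi+U_x$ gives
\begin{equation}\label{integrated}
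U_t=B(u)u_x-F(u)+F(u_-),\qquad u_\pm=\phi(\pm\infty),
\end{equation}
whose linearization at $U=0$ is
\[
LU=B(x)U''-A(x)U',\qquad B(x)=B(\phi),\quad A(x)v=F'(\phi)v-(B'(\phi)v)\phi' .
\]
Let $A_\pm,B_\pm$ be the limits of the coefficients.

\medskip\noindent
{\bf (B1)} The profile converges exponentially, with all derivatives, to states $u_-\ne u_+$.

\medskip\noindent
{\bf (B2)} The eigenvalues of $A_\pm$ are real, simple and nonzero. The positive eigenvalues of $A_+$ and the negative eigenvalues of $A_-$ are called \emph{outgoing}, and the others \emph{incoming}. Exactly $n-1$ are outgoing (the Lax condition).

\medskip\noindent
{\bf (B3)} For some $\gamma>0$ and all $\xi\in\R$, $\sigma(-i\xi A_\pm-\xi^2B_\pm)\subset\{\Re\lambda\le-\gamma\xi^2\}$.

\medskip\noindent
{\bf (B4)} The operator $L$ has no nonzero imaginary eigenvalue.

\medskip\noindent
{\bf (B5)} Every $L^2$ solution of $B(x)w'=A(x)w$ is a multiple of $\phi'$, and the outgoing eigenvectors together with $u_+-u_-$ form a basis of $\R^n$.

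\medskip
Condition (B5) is transversality together with the Liu--Majda condition. Conditions (B4), (B5) and $m(L)=0$ make up the Evans function stability condition of Zumbrun and Howard \cite{ZH}. Put
\begin{equation}\label{Dshock}
\cD_j(U)=\|U'\|_j^2+\int_\R\sech (x)\,|U|^2\,dx .
\end{equation}

\begin{theorem}\label{thmB}
Assume (B1)--(B5). There are a local form $E$ of some order $k$, with real coefficients, and constants $c,C,\delta>0$ such that:
\begin{enumerate}
\item[(i)] $\dot E\le-c\,\cD_k$, and $H^\infty$ solutions of the nonlinear equation \eqref{integrated} satisfy $\frac{d}{dt}E(U)\le-c\,\cD_k(U)$ whenever $\|U\|_k<\delta$;
\item[(ii)] $\Mor(E)=m(L)<\infty$, and if $m(L)=0$ then $c\|U\|_k^2\le E(U)\le C\|U\|_k^2$.
\end{enumerate}
Conversely, assume (B1)--(B3). If a local form equivalent to some $\|\cdot\|_k^2$ satisfies $\dot E\le-c\,\cD_0$, then (B4) and (B5) hold and $m(L)=0$.
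\end{theorem}

\begin{remark}
Estimates of the form (i) are those of Matsumura--Nishihara \cite{MN} and Goodman \cite{Go}. For general systems they have been available for weak shocks, while strong shocks have been treated through the Evans function and Green function bounds; see \cite{KMV,MZ,ZH}. Energy arguments for strong shocks in particular gas models are given in \cite{Hu,NS}. By Theorem \ref{thmB}, the two methods cover exactly the same Lax shocks once higher derivatives are allowed in the energy.
\end{remark}

Finally, take $d=1$ and $s=0$ in \eqref{RD}, and consider a band of wave trains. Stationary Turing patterns are the case $\Omega=0$.

\medskip\noindent
{\bf (C1)} The functions $\Phi(\kappa x-\Omega(\kappa)t;\kappa)$ solve \eqref{RD} for $\kappa$ in an open interval $I_0\subset(0,\infty)$. Here $\Phi$ and $\Omega$ are smooth, and $\Phi(\cdot\,;\kappa)$ has minimal period $1$.

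\medskip\noindent
{\bf (C2)} Each wave train is diffusively spectrally stable. That is, if $L_\xi$ denotes its linearization in the comoving frame, acting on functions with $w(x+1/\kappa)=e^{i\xi}w(x)$, then $\sigma(L_\xi)\subset\{\Re\lambda\le-\gamma\xi^2\}$ for $|\xi|\le\pi$ and some $\gamma>0$, and the only imaginary eigenvalue of $L_0$ is an algebraically simple eigenvalue at $0$.

\medskip
Slow modulations of these waves are approximated by the Whitham equation $\kappa_t+\Omega(\kappa)_x=0$ \cite{DSSS}. Its entropy pairs are the pairs $(\eta,\zeta)$ with $\zeta'=\eta'\Omega'$. Write $j^mu=(u,u_x,\dots,\partial_x^mu)$. Let $\Sigma^m\subset\R^{n(m+1)}$ be the set of values of $j^mu$ on the wave trains, and $\Sigma^m_I$ the part with $\kappa\in I$.

\begin{theorem}\label{thmC}
Assume (C1) and (C2). Let $I\subset I_0$ be a compact interval and $(\eta,\zeta)$ a smooth entropy pair with $\eta''>0$. There are $k$, $c>0$, a neighborhood $\cU$ of $\Sigma_I^{k+1}$, and smooth functions $Q(j^ku)$, $J(j^{k+1}u)$ on $\cU$ such that:
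\begin{enumerate}
\item[(i)] every smooth solution of \eqref{RD} satisfies
\begin{equation}\label{balance}
\partial_tQ+\partial_xJ\le-c\,\dist(j^{k+1}u,\Sigma^{k+1})^2
\end{equation}
at each point $(x,t)$ where $j^{k+1}u\in\cU$;
\item[(ii)] on the wave train with wave number $\kappa\in I$ one has $Q=\eta(\kappa)$ and $J=\zeta(\kappa)$;
\item[(iii)] each of these wave trains is a critical point of $\int Q\,dx$ under compactly supported variations, with positive definite second variation.
\end{enumerate}
\end{theorem}

\begin{remark}
Inequality \eqref{balance} involves no scaling limit and no condition on the size of the domain, the boundary data or the total drift of the phase. The local wave number may range over all of $I$. Local balance laws of this type are the basis of the theory of extended gradient systems \cite{GS}.
\end{remark}

\begin{remark}
In all three theorems the energy decreases only near the waves. Some such restriction is needed, since a general system may have time-periodic solutions. The theorems do not verify the spectral conditions for new waves, and nonlinear stability under these conditions has long been known \cite{He,Sc,ZH}. What is new is the local variational structure. We do not optimize the order $k$, and we do not treat degenerate viscosity.
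\end{remark}

{\it Plan of the paper.} Section \ref{prelim} collects standard facts. Section \ref{frequency} proves an algebraic lemma that assembles estimates at individual temporal frequencies into one local energy. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}. Section \ref{apps} gives examples. The appendix converts an integral inequality into a pointwise one.

\section{Preliminaries}\label{prelim}

In linear arguments functions are complex valued, and forms are linear in the first argument. We write $\|\cdot\|=\|\cdot\|_0$ and $H^\infty=\bigcap_jH^j$. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Inequalities between forms are understood on $H^\infty$. For a form $\cB$ we put $(\cB\circ L)(w)=\cB(Lw)$.

The first lemma consists of G\aa rding's inequality, elliptic regularity and basic facts on sectorial operators \cite{He,KP}.

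\begin{lemma}\label{standard}
Let $L$ be the sum of $b(x)\Delta$ and a first order operator. Suppose the coefficients and all their derivatives are bounded, and $b+b^T\ge c$. For each $j\ge0$, $L$ generates an analytic semigroup on $H^j$ and has domain $H^{j+2}$. Its spectrum and Riesz projections do not depend on $j$, and on each spectral subspace the growth bound equals the spectral bound. Moreover,
\begin{gather}
\|w\|_{j+2}\le C(\|Lw\|_j+\|w\|),\label{elliptic}\\
-C\|w\|_{j+1}^2\le2\Re\langle Lw,w\rangle_{H^j}\le-c\|w\|_{j+1}^2+C\|w\|^2 .\label{garding}
\end{gather}
\end{lemma}

The second is the theorem of Luk\'acs \cite[Theorem 1.21.1]{Sz}.

\begin{lemma}\label{lukacs}
A real polynomial of degree at most $2\nu$ that is nonnegative on $[-R,R]$ has the form $\sigma_0(\omega)+(R^2-\omega^2)\sigma_1(\omega)$, where $\sigma_0$ and $\sigma_1$ are sums of squares of real polynomials of degrees at most $\nu$ and $\nu-1$, respectively.
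\end{lemma}

\section{The Frequency Lemma}\label{frequency}

In this section $L$ is any linear map of a complex vector space into itself. Call a polynomial $h(z,z')=\sum h_{pq}z^p(z')^q$ \emph{Hermitian} if $h_{qp}=\overline{h_{pq}}$. For a Hermitian form $\cB$, define another one by
\[
\cB_h(v,w)=\sum_{p,q}h_{pq}\,\cB(L^pv,L^qw).
\]
Then $(\cB_h)_{g}=\cB_{hg}$ and $\dot\cB=\cB_{z+z'}$. If $L$ is one of the differential operators above and $\cB$ is local, then $\cB_h$ is local.

\begin{lemma}\label{key}
Let $\cD$, $\cH$ and $E_0$ be Hermitian forms, with $\cD\ge0$. Suppose that
\begin{enumerate}
\item[(F1)] $\dot\cH\le R^2\cD-\cD\circ L$ for some $R>0$;
\item[(F2)] for each real $\omega\ne0$ there is $M_\omega$ with $\cD(w)\le M_\omega^2\,\cD((L-i\omega)w)$ for all $w$;
\item[(F3)] $\dot E_0\le-c_0\cD+C_0\,\cD\circ L$ for some $c_0,C_0>0$.
\end{enumerate}
Then there are Hermitian polynomials $h,g$ such that $E=E_0+\cD_h+\cH_g$ satisfies $\dot E\le-\frac12c_0\cD$.
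\end{lemma}

Condition (F1) is a high-frequency damping estimate of the kind used in \cite{Zu}. The calculus of two-variable polynomials is that of Willems and Trentelman \cite{WT}, and the end of the proof is a one-variable case of Putinar's Positivstellensatz \cite{Pu}. Lyapunov functions built from higher time derivatives are familiar for ordinary differential equations; see \cite{AP}.

\begin{proof}
The \emph{symbol} of a Hermitian polynomial $h$ is the real polynomial $\hat h(\omega)=h(i\omega,-i\omega)$. If $\hat h=0$, then $h=(z+z')h_1$ with $h_1$ Hermitian, so $\cD_h$ is the derivative of $\cD_{h_1}$.

Let $\mathfrak F$ be the real vector space of all forms $\cD_h+\cH_g$. Let $\cM$ be the set of symbols $\hat h$ for which
\begin{equation}\label{member}
\dot\cB\le\cD_h\quad\text{for some }\cB\in\mathfrak F .
\end{equation}
By the preceding paragraph, whether \eqref{member} holds depends only on $\hat h$. The set $\cM$ is a convex cone, and it contains $1$ because $\cD\ge0$. If $q$ is a real polynomial, we may replace $w$ by $q(-iL)w$ in \eqref{member}. This multiplies the symbol by $q^2$, so $q^2\cM\subset\cM$. By (F1), $R^2-\omega^2\in\cM$. Lemma \ref{lukacs} therefore shows that $\cM$ contains every polynomial that is nonnegative on $[-R,R]$. By (F2), it also contains $M_{\omega_0}^2(\omega-\omega_0)^2-1$ for every $\omega_0\ne0$, and this polynomial is negative at $\omega_0$.

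Put $\eps=c_0/(2C_0)$. By compactness there are finitely many $b_j\in\cM$ such that at every point of $\{\omega:\eps\le\omega^2\le R^2\}$ some $b_j$ is negative. Let $s_j=\max(-b_j,0)$. For $\Lambda$ large,
\[
\eps-\omega^2-\Lambda\sum_js_j^2b_j=\eps-\omega^2+\Lambda\sum_js_j^3>0\quad\text{on }[-R,R].
\]
The left side stays positive if each $s_j$ is replaced by a sufficiently close polynomial $q_j$, and it then belongs to $\cM$. Adding $\Lambda\sum q_j^2b_j\in\cM$ gives $\eps-\omega^2\in\cM$. Hence some $\cB\in\mathfrak F$ satisfies $\dot\cB\le\eps\cD-\cD\circ L$. By (F3), $E=E_0+C_0\cB$ has the required property.
\end{proof}

In our applications $L,\cD,\cH,E_0$ are real. Averaging $E(w)$ with $E(\bar w)$, we may then take $h$ and $g$ to have real symmetric coefficients.

\section{Application to Reaction--Diffusion Systems}\label{secA}

Assume (A1) and (A2), and let $L^2=X_u\oplus\cN\oplus X_s$ be the spectral decomposition into unstable, neutral and stable parts.

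\subsection{The Linear Estimate}

\begin{lemma}\label{linearA}
There are $N>d/4$ and a real symmetric matrix $(a_{pq})$ such that, with $k=2N$, the form $E(w)=\sum_{p,q=1}^Na_{pq}\langle L^pw,L^qw\rangle$ satisfies $\dot E(w)\le-c\|Lw\|_{k-1}^2$.
\end{lemma}

\begin{proof}
Take $\cD(w)=\|Lw\|^2$. By \eqref{garding}, \eqref{elliptic} and interpolation, for each $N\ge1$,
\begin{equation}\label{topA}
2\Re\langle L^{N+1}w,L^Nw\rangle\le-c\|Lw\|_{2N-1}^2+C\|Lw\|^2 .
\end{equation}
The case $N=2$ gives (F1), with $\cH$ a multiple of $\cD\circ L$. Since $L\cN=0$, the function $Lw$ lies in $X_u\oplus X_s$, where $L-i\omega$ is boundedly invertible for every real $\omega$. This gives (F2), and the case $\omega=0$ gives (F3) with $E_0=0$.

Lemma \ref{key} yields a form $\cD_h$ whose derivative is at most $-c\|Lw\|^2$. Choose $N>d/4$ larger than every power of $L$ occurring in it, and add $\eps\|L^Nw\|^2$. For small $\eps>0$ the claim follows from \eqref{topA}.
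\end{proof}

\subsection{The Morse Index}

\begin{lemma}\label{indexA}
The form $E$ is negative definite on $X_u$, and $E(w)\ge c\|w\|_k^2$ on $X_s\cap H^k$. Its null space is $\cN$, and $\Mor(E)=m(L)$.
\end{lemma}

\begin{proof}
This is the usual inertia argument. On $X_u\oplus X_s$ we have $\|w\|_{k+1}\le C\|Lw\|_{k-1}$. For $w\in X_s\cap H^\infty$ the solution $e^{tL}w$ decays exponentially, so
\[
E(w)=-\int_0^\infty\dot E(e^{tL}w)\,dt\ge c\int_0^\infty\|e^{tL}w\|_{k+1}^2\,dt\ge c\|w\|_k^2,
\]
where the last step uses the lower bound in \eqref{garding}. The estimate extends to $X_s\cap H^k$ by density. On $X_u$, integration over $t<0$ shows that $E$ is negative definite. Clearly $\cN$ lies in the null space, and so $\Mor(E)=\dim X_u$. If $w_u+w_s$ is a null vector, then $E(w_u)=-\Re E(w_u,w_s)=E(w_s)$, which forces $w_u=w_s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Define $\cE$ by \eqref{energy}, with the matrix of Lemma \ref{linearA}. By induction, $G_p(\phi)=0$ and $G_p'(\phi)=L^p$, and each nonlinear term of $G_p$ carries at most $2p-2$ derivatives in total. Write $G_p(\phi+w)=L^pw+r_p(w)$. Each term of $r_p$ has at least two factors $\partial^\alpha w$. Since $k>d/2$, the Gagliardo--Nirenberg inequalities give
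\[
\|r_p(w)\|_{k+2-2p}\le C\|w\|_k^2\qquad(1\le p\le N+1,\ \|w\|_k\le1).
\]
It follows that
\begin{equation}\label{expandA}
\cE[\phi+w]=E(w)+O(\|w\|_k^3).
\end{equation}
With Lemma \ref{indexA} this proves (ii). Along a solution, at a time when $u=\phi+w$,
\begin{equation}\label{expandAdot}
\frac{d}{dt}\cE[u]=2\sum_{p,q}a_{pq}\langle G_{p+1}(u),G_q(u)\rangle=\dot E(w)+O(\|w\|_k^3).
\end{equation}
Here the terms $\langle L^{p+1}w,r_q\rangle$ are bounded by $\|L^{p+1}w\|_{-2}\|r_q\|_2$.

Suppose $\rho_k(u)$ is small. By the implicit function theorem, a translate of $u$ equals $\phi+w$ with $w\perp\cN$ in $L^2$ and $\|w\|_k\le C\rho_k(u)$. Both $\cE$ and its time derivative are translation invariant, so we may evaluate them at this translate. For $w\perp\cN$ we have $\|w\|_{k+1}\le C\|Lw\|_{k-1}$. Hence \eqref{expandAdot} is at most $-c\|w\|_{k+1}^2\le-c\rho_{k+1}(u)^2$, which is (i). If $m(L)=0$, Lemma \ref{indexA} gives $E(w)\asymp\|w\|_k^2$ for $w\perp\cN$, and (iii) follows from \eqref{expandA}.

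For the converse, let $2E$ be the second variation of the given functional. By translation invariance, $\cN$ lies in its null space. Apply (i) to the initial value $\phi+\eps w$ with $w\in H^\infty$ real. Since $\rho_{k+1}(\phi+\eps w)=|\eps|\dist_{H^{k+1}}(w,\cN)+o(\eps)$, we obtain $\dot E(w)\le-c\dist_{H^k}(w,\cN)^2$, and this extends to complex $w$. Now
\[
\dot E(w)=2\Re E((L-i\omega)w,w)\qquad(\omega\in\R).
\]
Thus, if $\tilde L$ is the operator induced by $L$ on $H^k/\cN$, each $\tilde L-i\omega$ is bounded below. No point of $i\R$ is therefore a boundary point of $\sigma(\tilde L)$. As $i\omega\notin\sigma(\tilde L)$ for large $|\omega|$, the whole axis lies in the resolvent set of $\tilde L$. Since $L=0$ on $\cN$, this is (A2). \qed

\section{Viscous Shock Waves}\label{secB}

Assume (B1)--(B3). Let $a_j^\pm$ be the eigenvalues of $A_\pm$, with right eigenvectors $r_j^\pm$ and left (row) eigenvectors $\ell_j^\pm$, normalized by $\ell_i^\pm r_j^\pm=\delta_{ij}$. We use three standard consequences of the hypotheses \cite{He,MP,ZH}.

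First, every $\lambda\ne0$ with $\Re\lambda\ge0$ is in the resolvent set of $L$ or is an isolated eigenvalue of finite multiplicity. Second, expanding the eigenvalues in (B3) at $\xi=0$ gives $\beta_j^\pm:=\ell_j^\pm B_\pm r_j^\pm>0$. Third, $iA_\pm+\xi B_\pm$ is invertible for every real $\xi$, so
\begin{equation}\label{symbol}
|(i\xi A_\pm+\xi^2B_\pm)v|\ge c|\xi|(1+|\xi|)|v| .
\end{equation}
In particular $B_\pm^{-1}A_\pm$ has no imaginary eigenvalue, and $L^2$ solutions of $Bw'=Aw$ decay exponentially.

We have $(LU)'=\cL U'$, where $\cL w=(Bw'-Aw)'$, and Lemma \ref{standard} applies to both $L$ and $\cL$. The forms \eqref{Dshock} satisfy $\cD_j\circ L\le C\cD_{j+2}$ and
\begin{equation}\label{growth}
|U(x)|^2\le C(1+|x|)\cD_0(U).
\end{equation}
Fix smooth cutoffs $\chi_\pm$, equal to $1$ for $\pm x\ge1$ and to $0$ for $\pm x\le0$. We shall apply Lemma \ref{key} with $\cD=\cD_1$.

\subsection{Nonzero Frequencies}

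Since $\cD_1(LU)\le C\|U'\|_3^2$, inequality \eqref{garding} for $\cL$ gives (F1), with $\cH(U)$ a multiple of $\|U'\|_2^2$.

Assume (B4), let $\omega\ne0$, and put $V=(L-i\omega)U$. Then $LU=(L-i\omega)^{-1}LV$, so $\|LU\|_2\le C\|LV\|\le C\|V'\|_1$. From $i\omega U=LU-V$ we get $\cD_1(U)\le C\cD_1(V)$. This is (F2).

\subsection{Zero Frequency}

Here $L$ is not invertible, and it even annihilates constants. We weight incoming waves more heavily than outgoing ones, in the spirit of \cite{Go}, and correct the resulting cross terms with a compensator of Kawashima type \cite{SK}. Derivative corrections to incoming-wave energies are also used in \cite{NS}.

\begin{lemma}\label{zeroB}
Assume (B5). There is a real local form $E_0$ of order one such that
\[
E_0(U)\ge c\|U\|^2-C\|U'\|^2,\qquad\dot E_0\le-c\,\cD_1+C\,\cD_1\circ L .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the weights.} Let $Y$ be the Hilbert space $\{U\in H^2_{\rm loc}:U'\in H^1\}$ with norm $\cD_1^{1/2}$. By (B5), the solutions of $LU=0$ in $Y$ form the space
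\[
Y_0=\{a\phi+b:a\in\mathbb C,\ b\in\mathbb C^n\}.
\]
Write $U_\pm$ for the limits of $U\in Y_0$. Suppose all incoming components $\ell_j^\pm U_\pm$ vanish. Then $a(u_+-u_-)=U_+-U_-$ is a linear relation among the basis vectors in (B5), so $U=0$. Since $Y_0$ has finite dimension, we can therefore fix $\Lambda>0$ so large that
\begin{equation}\label{flux}
\sum_{\rm out}|a_j^\pm|\,|\ell_j^\pm U_\pm|^2-\Lambda\sum_{\rm in}|a_j^\pm|\,|\ell_j^\pm U_\pm|^2\le-c\,\cD_1(U)\qquad(U\in Y_0).
\end{equation}
Put $P_\pm=\sum_jp_j^\pm(\ell_j^\pm)^T\ell_j^\pm$, with $p_j^\pm=1$ for outgoing and $p_j^\pm=\Lambda$ for incoming eigenvalues. Then $P_\pm>0$ and $P_\pm A_\pm$ is symmetric. Omitting the signs $\pm$, define real antisymmetric matrices $K_\pm$ by
\[
r_i^TKr_j=\frac{r_i^T(PB+B^TP)r_j}{a_j-a_i}\qquad(i\ne j).
\]
The matrices $W=PB+B^TP-(KA-A^TK)$ satisfy $r_i^TWr_j=2p_j\beta_j\delta_{ij}$, so $W_\pm>0$.

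Choose smooth real matrices $P(x)>0$ and $K(x)=-K(x)^T$ that equal $P_\pm$ and $K_\pm$ for $\pm x\ge1$, and set
\[
E_0(V,U)=\langle V,\,PU+KU'+\tfrac12K'U\rangle .
\]
This form is Hermitian, and $E_0(U)=\langle PU,U\rangle+\Re\langle KU',U\rangle$ has the stated lower bound.

\emph{Step 2: the derivative as a form on $Y$.} We have
\[
\dot E_0(U)=2\Re\langle BU''-AU',\,PU+KU'+\tfrac12K'U\rangle .
\]
Integrate $\langle BU'',PU\rangle$ by parts. In $\langle PAU',U\rangle$ write $PA=S+(PA-S)$, where $S$ is smooth, symmetric and equal to $P_\pm A_\pm$ for $\pm x\ge1$, and use $2\Re\langle SU',U\rangle=-\langle S'U,U\rangle$. With $w=U'$ this gives
\begin{equation}\label{E0dot}
\dot E_0(U)=-2\Re\langle PBw,w\rangle+2\Re\langle Bw'-Aw,Kw\rangle+\mathcal C(U),
\end{equation}
where $\mathcal C$ is a local form of order at most two with exponentially decaying coefficients. By \eqref{growth}, formula \eqref{E0dot} extends $\dot E_0$ to a bounded form on $Y$.

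Let $U\in Y_0$ and $\chi_\rho(x)=\chi(x/\rho)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\chi_\rho U\to U$ in $Y$ as $\rho\to\infty$. The function $L(\chi_\rho U)$ is supported where $|x|\asymp\rho$, and there it equals $-\chi_\rho'A_\pm U_\pm+O(\rho^{-2})$. Consequently
\[
\dot E_0(U)=\lim_{\rho\to\infty}\dot E_0(\chi_\rho U)=P_+A_+U_+\cdot\overline{U_+}-P_-A_-U_-\cdot\overline{U_-} .
\]
This is the left side of \eqref{flux}, so $\dot E_0\le-c\,\cD_1$ on $Y_0$.

\emph{Step 3: compactness.} If the lemma fails, there are $U_\nu\in H^\infty$ with
\[
\cD_1(U_\nu)=1,\qquad\dot E_0(U_\nu)>-\nu^{-1}+\nu\,\cD_1(LU_\nu).
\]
Since $\dot E_0$ is bounded on $Y$, we have $\cD_1(LU_\nu)\to0$. By \eqref{elliptic} for $\cL$, the sequence $U_\nu'$ is bounded in $H^2$. Along a subsequence $U_\nu\rightharpoonup U$ in $Y$, and $U\in Y_0$. Put $V_\nu=U_\nu-U$ and $w_\nu^\pm=\chi_\pm V_\nu'$. Then $V_\nu\to0$ in $H^2_{\rm loc}$ and $\cL V_\nu'\to0$ in $L^2$.

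The coefficients of $\cL$ converge at infinity, so $(B_\pm (w_\nu^\pm)'-A_\pm w_\nu^\pm)'\to0$ in $H^{-1}$. By \eqref{symbol}, $\|(w_\nu^\pm)'\|\to0$. Also $\mathcal C(V_\nu)\to0$, by local convergence and \eqref{growth}. Thus \eqref{E0dot} gives
\[
\dot E_0(V_\nu)=-\sum_\pm\langle W_\pm w_\nu^\pm,w_\nu^\pm\rangle+o(1)\le-c\,\cD_1(V_\nu)+o(1).
\]
Weak convergence now implies
\[
\dot E_0(U_\nu)=\dot E_0(U)+\dot E_0(V_\nu)+o(1)\le-c\big(\cD_1(U)+\cD_1(V_\nu)\big)+o(1)=-c+o(1).
\]
This contradicts $\dot E_0(U_\nu)>-\nu^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

By Lemmas \ref{key} and \ref{zeroB}, there is a real local form $E_1$ such that the derivative of $E_0+E_1$ is at most $-c\,\cD_1$, and $|E_1|\le C\cD_{k-2}$ for some $k\ge3$. Put
\[
E(U)=E_0(U)+E_1(U)+\eps\|U'\|_{k-1}^2 .
\]
For small $\eps>0$, inequality \eqref{garding} for $\cL$ and the lower bound on $E_0$ give
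\begin{equation}\label{twoB}
\dot E\le-c\,\cD_k,\qquad E(U)\ge c\|U\|_k^2-C\cD_{k-1}(U).
\end{equation}

Equation \eqref{integrated} reads $U_t=LU+\mathcal G$, where, with $w=U'$,
\[
\mathcal G=[B(\phi+w)-B(\phi)]w'+[B(\phi+w)-B(\phi)-B'(\phi)w]\phi'-[F(\phi+w)-F(\phi)-F'(\phi)w].
\]
For $\|U\|_k\le1$ we have $\|\mathcal G\|_{k-1}\le C\|w\|_{k-1}\|w\|_k$. After one integration by parts,
\[
|E(\mathcal G,U)|\le C\|\mathcal G\|_{k-1}\big(\|U\|+\|w\|_k\big)\le C\|U\|_k\|w\|_k^2 .
\]
This is absorbed by $c\,\cD_k(U)$ when $\|U\|_k$ is small, which proves (i).

If $U$ is an eigenfunction with $\Re\lambda>0$, then \eqref{twoB} gives
\[
-2C\Re\lambda\;\cD_k(U)\le2\Re\lambda\;E(U)=\dot E(U)\le-c\,\cD_k(U).
\]
So the unstable eigenvalues stay away from the imaginary axis. They are isolated and lie in a bounded set, whence $m(L)<\infty$. Let $X_u$ be their spectral subspace and $X_s$ the complementary one. Integration over $t<0$ shows that $E$ is negative definite on $X_u$.

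On $X_s$ the growth bound is at most zero. For $U\in X_s\cap H^\infty$ and small fixed $\mu>0$, \eqref{twoB} therefore gives
\[
E(U)=\int_0^\infty e^{-\mu t}(\mu E-\dot E)(e^{tL}U)\,dt\ge(c-C\mu)\int_0^\infty e^{-\mu t}\cD_k(e^{tL}U)\,dt .
\]
The same identity for $\cD_{k-1}$, together with $|\dot\cD_{k-1}|\le C\cD_k$, shows that the last integral is at least $c\,\cD_{k-1}(U)$. Combining $E\ge c\,\cD_{k-1}$ with \eqref{twoB}, we find $E(U)\ge c\|U\|_k^2$ on $X_s\cap H^k$. This proves (ii).

For the converse, let $E\asymp\|\cdot\|_k^2$ and $\dot E\le-c\,\cD_0$. An eigenfunction satisfies $2\Re\lambda\,E(U)=\dot E(U)<0$, so $L$ has no eigenvalue with $\Re\lambda\ge0$. For $\lambda>0$ we also have $\lambda E(U)\le\Re E((\lambda-L)U,U)$, and hence
\begin{equation}\label{HY}
\lambda\|U\|_k\le C\|(\lambda-L)U\|_k .
\end{equation}

Suppose (B5) fails. Then $LU=0$ has a nonzero solution with $U'\in L^2$ whose limits $U_\pm$ have no incoming components. Indeed, if the first part of (B5) fails, the solutions with $U'\in L^2$ form a space of dimension at least $n+2$, while there are only $n+1$ incoming components. If the second part fails, a linear relation among the vectors in (B5) gives such a solution of the form $a\phi+b$. The limits $U_\pm$ are not both zero, since $0$ is not an eigenvalue. Put
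\[
U^\lambda=U+\sum_{\rm out}\chi_\pm(x)\big(e^{-\lambda x/a_j^\pm}-1\big)(\ell_j^\pm U_\pm)\,r_j^\pm\in H^\infty .
\]
Then $\|U^\lambda\|\ge c\lambda^{-1/2}$ for small $\lambda>0$. On $[-1,1]$, the function $(L-\lambda)U^\lambda$ and its derivatives are $O(\lambda)$. For $\pm x\ge1$, with $g_j=e^{-\lambda x/a_j^\pm}(\ell_j^\pm U_\pm)r_j^\pm$,
\[
(L-\lambda)U^\lambda=\sum_j\Big[\frac{\lambda^2}{(a_j^\pm)^2}B(x)+\frac{\lambda}{a_j^\pm}\big(A(x)-A_\pm\big)\Big]g_j-\lambda(U-U_\pm).
\]
Thus $\|(L-\lambda)U^\lambda\|_k=O(\lambda)$, which contradicts \eqref{HY} as $\lambda\to0$. \qed

\section{Periodic Waves}\label{secC}

Assume (C1) and (C2). The derivatives $\partial_x$ and $\partial_t$ of a function of $j^mu$ are regarded as functions of $j^{m+1}u$ and $j^{m+2}u$, the latter by means of \eqref{RD}.

\subsection{Local Phase and Wave Number}

When we examine a single wave train we rescale $x$ so that its wave number is $1$. We then write $\phi=\Phi(\cdot\,;1)$, $s=\Omega(1)$ and $L=D\partial_x^2+s\partial_x+f'(\phi)$, and put
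\[
\psi=x\phi'+\Phi_\kappa(\cdot\,;1),\qquad\cT=\spn\{\phi',\psi\}.
\]
Differentiating the family gives $L\phi'=0$ and $L\psi=(s-\Omega'(1))\phi'$. Hence $L\cT\subset\cT$ and $L^2\cT=0$. The space $\cT$ is also invariant under $x\mapsto x+1$.

The map that sends $(\theta,\kappa)\in\R/\mathbb Z\times I_0$ to the $3$-jet at $0$ of $\Phi(\kappa x+\theta;\kappa)$ is an immersion. Indeed, if $\tau\in\cT$ has zero $3$-jet at a point, then $L\tau$ solves $Lw=0$ with zero Cauchy data there. So $L\tau=0$, and then $\tau=0$. The map is also injective. On a nonconstant profile $(u_x,u_{xx})\ne0$, so the profile equation and its derivative determine the speed from the $3$-jet, and then the profile is determined too.

A tubular neighborhood therefore provides smooth functions $\theta(j^3u)\in\R/\mathbb Z$ and $\kappa(j^3u)$, defined near $\Sigma^3_I$, that equal the phase and the wave number on wave trains. Set
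\[
z_m=\partial_x^mu-\kappa^m(\partial_\theta^m\Phi)(\theta;\kappa),\qquad Z_m=(z_0,\dots,z_m).
\]
For $m\ge3$, the map $j^mu\mapsto j^mu-Z_m$ is a smooth retraction onto the surface of wave trains. In particular $|Z_m|\ge\dist(j^mu,\Sigma^m)$.

Let $\vartheta w$, $\mathsf z_mw$ and $\cZ_mw$ be the linearizations of $\theta$, $z_m$ and $Z_m$ at $\phi$. They are differential expressions with smooth $1$-periodic coefficients. We have $\vartheta\phi'=1$ and $\vartheta\psi=x$. Moreover,
\begin{equation}\label{split}
j^mw(x)=\cZ_mw(x)+j^m\tau_x(x),
\end{equation}
where $\tau_x\in\cT$ depends linearly on $j^3w(x)$, and $\tau_x=w$ if $w\in\cT$. From \eqref{split} we obtain the following rule.

\medskip\noindent
$(\ast)$ A linear differential expression of order at most $m$, where $m\ge3$, that has smooth periodic coefficients and annihilates $\cT$ equals a smooth periodic matrix times $\cZ_mw$.

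\medskip
This applies to $(\vartheta w)''$, which has order $5$, and to $\cZ_mLw$, which has order $m+2$. In this section and the appendix we put $\cD_m(w)=\|\cZ_mw\|^2$.

\subsection{Bloch Decomposition}

By the Bloch transform, an inequality between local forms with periodic coefficients holds on $H^\infty(\R)$ if it holds on $(0,1)$, uniformly in $|\xi|\le\pi$, for smooth $w$ with $w(x+1)=e^{i\xi}w(x)$. We call such $w$ \emph{$\xi$-periodic}, and take their norms over $(0,1)$.

For $|\xi|\le\xi_0$, with $\xi_0$ small, $L_\xi$ has a simple eigenvalue $\lambda(\xi)$ near $0$, with an eigenfunction $e_\xi$ analytic in $\xi$. The rest of the spectrum lies in $\Re\lambda\le-c$. We write
\[
w=\alpha e_\xi+w^s
\]
for the corresponding spectral decomposition. We may normalize so that
\begin{equation}\label{exi}
e_\xi=\phi'+i\xi\psi+O(\xi^2)\quad\text{in every }C^m([0,1]).
\end{equation}
To see this, write the first order term as $i\xi(x\phi'+p)$ with $p$ periodic. Then $L(p-\Phi_\kappa)\in\spn\{\phi'\}$. By algebraic simplicity $p-\Phi_\kappa$ is a multiple of $\phi'$, which a change of normalization removes. From \eqref{exi},
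\begin{equation}\label{exi2}
\cZ_me_\xi=O(\xi^2),\qquad\vartheta e_\xi=1+i\xi x+O(\xi^2),
\end{equation}
and these expansions may be differentiated in $x$.

\begin{lemma}\label{bloch}
Let $m\ge5$ and let $\xi_0$ be small. For $\xi$-periodic $w$,
\[
\cD_m(w)\asymp\xi^4|\alpha|^2+\|w^s\|_m^2\quad(|\xi|\le\xi_0),\qquad
\cD_m(w)\asymp\|w\|_m^2\quad(\xi_0\le|\xi|\le\pi).
\]
\end{lemma}

\begin{proof}
If $\cZ_4w=0$, differentiation of \eqref{split} shows that $\partial_x\tau_x\in\cT$ has zero $3$-jet at $x$. So $\tau_x$ is independent of $x$, and $w\in\cT$. Also $\|w\|_m\le C(\|\cZ_mw\|+\|w\|_3)$. By compactness of the embedding $H^m(0,1)\subset H^3(0,1)$, it follows that
\[
\|\cZ_mw\|\asymp\dist_{H^m(0,1)}(w,\cT).
\]
For $\xi\ne0$ no nonzero element of $\cT$ is $\xi$-periodic, and for $\xi=0$ only the multiples of $\phi'$ are. Since $\cT$ has finite dimension, a limiting argument gives the second equivalence. It likewise gives $\|w^s\|_m\le C\|\cZ_mw^s\|$ uniformly for small $\xi$.

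The upper bound in the first equivalence follows from \eqref{exi2}, and so does
\[
\|w^s\|_m\le C\|\cZ_mw\|+C\xi^2|\alpha| .
\]
The function $\vartheta w$ is $\xi$-periodic, so $\|(\vartheta w)''\|\ge\xi^2\|\vartheta w\|$. By $(\ast)$ and \eqref{exi2},
\[
\xi^2|\alpha|\le C\|\cZ_5w\|+C\xi^2\|w^s\|_3 .
\]
For small $\xi_0$ these two inequalities give the lower bound.
\end{proof}

\subsection{The Linear Estimate}

Put $E_0(w)=\|(\vartheta w)'\|^2$.

\begin{lemma}\label{linearC}
There are $k\ge6$ and a smooth, $1$-periodic, real symmetric matrix $a(x)$ such that
\begin{equation}\label{EC}
E(w)=\tfrac12\eta''(1)E_0(w)+\langle a\cZ_kw,\cZ_kw\rangle\quad\text{satisfies}\quad\dot E\le-c\,\cD_{k+1}.
\end{equation}
If this holds for one $k$, it holds for every larger $k$. Any such form satisfies $E\ge c(E_0+\cD_k)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{key} with $\cD=\cD_5$. For $m\ge5$, rule $(\ast)$ gives
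\[
\mathsf z_mLw=D(\mathsf z_mw)''+b_1(x)\cZ_{m+1}w,\qquad(\mathsf z_mw)'=\mathsf z_{m+1}w+b_2(x)\cZ_mw ,
\]
with smooth periodic $b_1,b_2$. Hence $\cH_m(w)=\|\mathsf z_mw\|^2$ satisfies $\dot\cH_m\le-c\,\cD_{m+1}+C\cD_m$, and also $|\dot\cD_m|\le C\cD_{m+1}$. By Lemma \ref{bloch} and interpolation, $\cD_m\le\eps\cD_{m+1}+C_\eps\cD_5$ for every $\eps>0$. Therefore
\begin{equation}\label{topC}
\dot\cH_m\le-c\,\cD_{m+1}+C\cD_5 .
\end{equation}
Since $\cD_5\circ L\le C\cD_7$, a multiple of $\cH_6$ satisfies (F1).

For fixed real $\omega$, the operator $L_\xi-i\omega$ is uniformly invertible for $|\xi|\ge\xi_0$, and on the stable subspace for $|\xi|\le\xi_0$. If $\omega\ne0$, then also $|\lambda(\xi)-i\omega|\ge c$. Lemma \ref{bloch} now gives (F2). For $\omega=0$ it gives
\begin{equation}\label{stablepart}
\|w^s\|_5^2\le C\cD_5(Lw)\quad(|\xi|\le\xi_0),\qquad\|w\|_5^2\le C\cD_5(Lw)\quad(|\xi|\ge\xi_0).
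\end{equation}

It remains to check (F3). We have $\dot E_0(w)=2\Re\langle(\vartheta Lw)',(\vartheta w)'\rangle$, and integration by parts shows that this is $O(\|w\|_5^2)$. For $|\xi|\ge\xi_0$, (F3) follows from \eqref{stablepart}. For $|\xi|\le\xi_0$, insert $w=\alpha e_\xi+w^s$. In the two mixed terms, move both derivatives onto $\vartheta e_\xi$, and use $(\vartheta e_\xi)''=O(\xi^2)$. This gives
\[
\dot E_0(w)=2\Re\lambda(\xi)\,\xi^2(1+O(\xi))|\alpha|^2+O\big(\xi^2|\alpha|\,\|w^s\|_5+\|w^s\|_5^2\big).
\]
By (C2) and analyticity, $\Re\lambda(\xi)\asymp-\xi^2$. Thus $\dot E_0\le-c\,\xi^4|\alpha|^2+C\|w^s\|_5^2$, and (F3) follows from Lemma \ref{bloch} and \eqref{stablepart}. We also see that $|\dot E_0|\le C\cD_5$.

Apply Lemma \ref{key}, multiply the resulting form by $\frac12\eta''(1)$, and add $\eps\cH_k$ with $k$ large and $\eps$ small. By $(\ast)$ and \eqref{topC} we obtain \eqref{EC}. Adding a further small multiple of $\cH_{k'}$ raises the order to any $k'>k$.

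Finally, the semigroups $e^{tL_\xi}$ are uniformly bounded, and they decay for $\xi\ne0$. By dominated convergence, $e^{tL}w\to0$ in $H^k(\R)$. Integrating in time,
\[
E(w)\ge c\int_0^\infty\cD_{k+1}(e^{tL}w)\,dt\ge c\,(E_0+\cD_k)(w),
\]
because $|\dot E_0|+|\dot\cD_k|\le C\cD_{k+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Call a smooth function of jets \emph{quadratic} if it vanishes, together with its first derivatives, on the surface of wave trains. Products of two functions that vanish on wave trains are quadratic, and so are their $x$ and $t$ derivatives. If $\cR$ is quadratic, let $\cR^{(2)}(x,jw)$ be the coefficient of $\eps^2$ in $\cR(j(\phi+\eps w))$. It is a periodic quadratic form whose null space contains the jets of $\cT$.

\emph{Step 1: the entropy.} The expressions $\theta_{xx}$ and $r=\theta_t+\Omega(\theta_x)$ have order $5$ and vanish on wave trains. A direct computation gives
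\begin{equation}\label{entropy}
\partial_t\,\eta(\theta_x)+\partial_x\big[\zeta(\theta_x)-\eta'(\theta_x)\,r\big]=-\eta''(\theta_x)\,\theta_{xx}\,r=:\cR_*,
\end{equation}
and $\cR_*$ is quadratic. The linearization of $r$ at $\phi$ is $\vartheta Lw+(\Omega'(1)-s)(\vartheta w)'$. Hence, for real $w\in C_c^\infty$,
\[
\int\cR_*^{(2)}dx=\tfrac12\eta''(1)\dot E_0(w).
\]

\emph{Step 2: one wave train.} With $k$ and $a$ from Lemma \ref{linearC}, define the quadratic functions
\[
q=a(\theta)Z_k\cdot Z_k,\qquad g_0=-\frac{\partial q}{\partial(\partial_x^ku)}\cdot Dz_{k+1}.
\]
The terms containing $\partial_x^{k+2}u$ cancel in $\partial_tq+\partial_xg_0$. So $\cR_0=\cR_*+\partial_tq+\partial_xg_0$ is a quadratic function of $j^{k+1}u$. At $u=\phi+\eps w$ we have $(\partial_t+s\partial_x)u=\eps Lw+O(\eps^2)$. Since $x$-derivatives integrate to zero,
\[
\int\cR_0^{(2)}dx=\dot E(w)\le-c\,\cD_{k+1}(w).
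\]
Apply Lemma \ref{pointwise} of the appendix to $-\cR_0^{(2)}$, with $m=k+1$. It gives a smooth periodic matrix $S$ such that, with $g=g_0-S(\theta)Z_k\cdot Z_k$, the quadratic function $\cR=\cR_*+\partial_tq+\partial_xg$ satisfies
\[
\cR^{(2)}\le-c\,|\cZ_{k+1}w|^2
\]
pointwise. Thus the Hessian of $\cR$ is negative definite transversally to the surface of wave trains, along the closed curve $\{j^{k+1}\phi(x)\}$. By Taylor's theorem and compactness,
\begin{equation}\label{localC}
\cR_*+\partial_tq+\partial_xg\le-c\,|Z_{k+1}|^2
\end{equation}
in a neighborhood of that curve.

\emph{Step 3: the whole band.} Expanding \eqref{localC} to second order at a nearby wave train and integrating, we see that \eqref{EC} holds with the same $k$ for all nearby wave numbers. Since $I$ is compact and $k$ may be increased, one value of $k$ serves for all $\kappa\in I$.

Carry out Step 2 with this $k$ at every point of $I$. We obtain finitely many open intervals $I_i$ covering $I$, and quadratic functions $q_i,g_i$, such that \eqref{localC} holds for $(q_i,g_i)$ when $\kappa\in I_i$ and $|Z_{k+1}|$ is small. Let $\chi_i\in C_c^\infty(I_i)$ be nonnegative, with $\sum\chi_i=1$ near $I$. Define
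\[
Q=\eta(\theta_x)+\sum_i\chi_i(\kappa)q_i,\qquad
J=\zeta(\theta_x)-\eta'(\theta_x)\,r+\sum_i\chi_i(\kappa)g_i .
\]
By \eqref{entropy},
\[
\partial_tQ+\partial_xJ=\sum_i\chi_i(\kappa)\big(\cR_*+\partial_tq_i+\partial_xg_i\big)+\sum_i\chi_i'(\kappa)\big(q_i\kappa_t+g_i\kappa_x\big).
\]
The expressions $\kappa_t$ and $\kappa_x$ vanish on wave trains, so the last sum is $O(|Z_{k+1}|^3)$. On a small neighborhood $\cU$ of $\Sigma_I^{k+1}$ we conclude that
\begin{equation}\label{finalC}
\partial_tQ+\partial_xJ\le-c\,|Z_{k+1}|^2 .
\end{equation}
This proves (i), and (ii) is clear from the definitions.

For a small compactly supported variation of a wave train with wave number $\kappa_0\in I$, we have $\int(\theta_x-\kappa_0)\,dx=0$. The change in $\int Q\,dx$ is therefore $\eps^2E(w)+O(\eps^3)$, where $E$ has the form \eqref{EC}. Expanding and integrating \eqref{finalC} gives $\dot E\le-c\,\cD_{k+1}$. By Lemma \ref{linearC}, $E\ge c(E_0+\cD_k)$, which proves (iii). \qed

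\section{Applications}\label{apps}

\subsection{Example 1: Gradient Systems}

Let $d=1$, $D=I$, $s=0$ and $f=-\nabla W$, so that $H=-L$ is a Schr\"odinger operator of the type studied in \cite{HLS}. The simplest useful functional of the form \eqref{energy} is $-\int u_t\cdot u_{tt}\,dx$, which is half the second time derivative of the usual energy. Its quadratic part is $E(w)=\langle H^3w,w\rangle$. Here $\dot E=-2\|H^2w\|^2$ and $\Mor(E)=\Mor(H)$.

Theorem \ref{thmA} says that a longer expression of the same kind works for any system. When $d=1$, the forms constructed in Theorems \ref{thmA} and \ref{thmB} belong to formally self-adjoint ordinary differential operators with positive definite leading coefficient. These operators take the place that $H$ has in the gradient case.

\subsection{Example 2: The Number of Derivatives}

The construction in Theorem \ref{thmA} can be made explicit. Let $R$ be the constant in (F1), and let $M$ bound $(L-i\omega)^{-1}$ on $X_u\oplus X_s$ for $|\omega|\le R$. Take an integer $\nu>\pi^2M^2R^2/4$, and let $\omega_1,\dots,\omega_\nu$ be the zeros of the Chebyshev polynomial $T(\omega)=T_\nu(\omega/R)$. Put
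\[
q_j=\frac{T(\omega)}{\omega-\omega_j},\qquad b_j=M^2(\omega-\omega_j)^2-1 .
\]
Every point of $[-R,R]$ is within $\pi R/(2\nu)$ of some $\omega_j$. On that interval, therefore,
\[
\sum_jq_j^2b_j=\nu M^2T^2-\sum_jq_j^2\le-\Big(1-\frac{\pi^2M^2R^2}{4\nu}\Big)\sum_jq_j^2<0 .
\]
For large $\Lambda$, Lemma \ref{lukacs} applies to $-1-\Lambda\sum q_j^2b_j$. This shows that $-1\in\cM$, using only Hermitian polynomials of degree at most $\nu$ in each variable. Hence any $N\ge\nu+2$ with $N>d/4$ can be used in \eqref{energy}.

\subsection{Example 3: Relaxation of Modulated Patterns}

Diffusive spectral stability is known, for instance, for small Turing patterns of the Brusselator inside the Eckhaus band \cite{SZJV}. In the setting of Theorem \ref{thmC}, let $u$ be any solution whose $(k+1)$-jet stays in a compact subset of $\cU$ for all $x\in\R$ and $t\ge0$. Then $Q$ and $J$ are bounded, and integration of \eqref{balance} gives
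\[
\frac{1}{XT}\int_0^T\!\!\int_{-X}^X\dist(j^{k+1}u,\Sigma^{k+1})^2\,dx\,dt\le C\Big(\frac1X+\frac1T\Big).
\]
So on average such a solution is locally an exact wave train.

Suppose in addition that $u$ is periodic in $x$, with any period, and returns to a translate of itself at some positive time. Then \eqref{finalC} forces $Z_{k+1}=0$. It follows that $\kappa_x=0$ and $\theta_x=\kappa$, so $u$ is a wave train. The neighborhood $\cU$ does not depend on the spatial period.

\appendix
\section{From Integral to Pointwise Inequalities}

The lemma below is a version of the Legendre--Jacobi transformation: a positive form in one variable becomes pointwise positive after a total derivative is added. The proof uses the value function, as in Willems' theory of dissipative systems \cite{Wi}. We keep the notation of Section \ref{secC}, and all functions are real.

\begin{lemma}\label{pointwise}
Let $m\ge5$. Let $\mathcal F(x,\cdot)$ be a smooth $1$-periodic quadratic form on $m$-jets whose null space contains $j^m\tau(x)$ for all $\tau\in\cT$. Suppose that $\int\mathcal F(x,j^mw)\,dx\ge\delta\,\cD_m(w)$ for some $\delta>0$ and all $w\in C_c^\infty$. Then there is a smooth $1$-periodic symmetric matrix $S(x)$ such that every smooth $w$ satisfies
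\[
\mathcal F(x,j^mw)+\frac{d}{dx}\big[S\,\cZ_{m-1}w\cdot\cZ_{m-1}w\big]\ge\frac\delta2\,|\cZ_mw|^2\quad\text{at every point.}
\]
\end{lemma}

\begin{proof}
Put $\mathcal F_0=\mathcal F-\delta|\cZ_mw|^2$, so that $|\mathcal F_0|\le C|\cZ_mw|^2$. Let $\mathcal W$ be the space of $H^m_{\rm loc}$ functions that agree with an element of $\cT$ near $+\infty$.

We claim that $\int\mathcal F_0\,dx\ge0$ for each $w\in\mathcal W$ that vanishes near $-\infty$. Let $a\phi'+b\psi$ be its tail. Replace the tail by $h\phi'+h'\Phi_\kappa$, where $h=(a+bx)\chi(x/\rho)$ and $\chi\in C_c^\infty$ equals $1$ near $0$. The new function has compact support. Where it differs from $w$, its image under $\cZ_m$ involves only derivatives of $h$ of order at least two. These are $O(1/\rho)$ on an interval of length $O(\rho)$. So the integral changes by $O(1/\rho)$, and the claim follows as $\rho\to\infty$.

For an $(m-1)$-jet $p$, define
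\[
\mathcal V(x,p)=\inf\Big\{\int_x^\infty\mathcal F_0\,dx':\ w\in\mathcal W,\ j^{m-1}w(x)=p\Big\}.
\]
Joining $p$ to $0$ on $[x,x+1]$ gives $\mathcal V\le C|p|^2$. Joining $0$ to $p$ on $[x-1,x]$ and using the claim gives $\mathcal V\ge-C|p|^2$. The function $\mathcal V(x,\cdot)$ inherits the parallelogram law from the integral. Hence $\mathcal V(x,p)=V(x)p\cdot p$ with $V$ symmetric, bounded and $1$-periodic. Write $\cZ_{m-1}w=\Pi(x)j^{m-1}w$, where $\Pi$ is a smooth periodic projection. Adding an element of $\cT$ to $w$ does not change the integral, so $V=V\Pi$.

By the definition of $\mathcal V$, the function $\mathcal V(x,j^{m-1}w(x))+\int_0^x\mathcal F_0\,dx'$ is nondecreasing for every smooth $w$. Apply this to the polynomials of degree at most $m$, whose $m$-jets provide a smooth frame of the jet space. It follows that $V$ has locally bounded variation, and that
\begin{equation}\label{riccati}
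V'p\cdot p+2Vp\cdot p^++\mathcal F_0(x,y)\ge0
\end{equation}
as a measure in $x$. Here $y=(y_0,\dots,y_m)$ is any fixed $m$-jet, $p=(y_0,\dots,y_{m-1})$ and $p^+=(y_1,\dots,y_m)$.

Let $S$ be a mollification of $V$ at scale $\eps$. It satisfies \eqref{riccati} pointwise, up to an error $C\eps|y|^2$. If $\Pi(x)e=0$, then $V(x')e=V(x')(\Pi(x')-\Pi(x))e$, and so $|S(x)e|\le C\eps|e|$.

Now fix $x$ and $w$. Subtracting $\tau_x$ from $w$ changes neither side of the desired inequality, so we may assume that $y=j^mw(x)$ equals $\cZ_mw(x)$. Then $\Pi p=p$, and at this point
\[
\frac{d}{dx}\big[S\,\cZ_{m-1}w\cdot\cZ_{m-1}w\big]=S'p\cdot p+2Sp\cdot p^++2Sp\cdot e,\qquad e=\Pi'p+(\Pi-I)p^+ .
\]
Since $\Pi\Pi'\Pi=0$, we have $\Pi e=0$, so the last term is $O(\eps|y|^2)$. The left side of the desired inequality is therefore at least $(\delta-C\eps)|y|^2$. Taking $\eps$ small completes the proof.
\end{proof}

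\end{document}
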